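\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\be}{{\mathbf 1}}
\newcommand{\BC}{{\mathbb C}}

\begin{document}

\title[Module categories over $SL_q(2)$ and a recursion]
{Module categories over representations of $SL_q(2)$ and a three-term recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Etingof and Ostrik which describes
module categories over representations of quantum $SL(2)$ in terms of bilinear
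forms. The proof uses neither the Temperley--Lieb category nor Schur--Weyl
duality. It applies also to the fusion categories at roots of unity.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a nonzero complex number which is either $\pm 1$ or not a root of
unity, and let $\cC_q$ be the tensor category of finite dimensional
representations of $SL_q(2)$. Etingof and Ostrik \cite[Theorem 2.5]{EO} showed
that a semisimple module category over $\cC_q$ with finitely many simple objects
amounts to a collection of nondegenerate bilinear forms solving a certain trace
equation, the {\em main equation}. The forms record how the two dimensional
representation $V$ and its selfduality act on the category. The substance of the
theorem is that such an action of $V$ extends, in just one way, to an action of
all of $\cC_q$.

The proofs known to us derive this from a presentation of $\cC_q$ by generators
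and relations. One builds the Temperley--Lieb category of planar diagrams,
establishes its universal property, shows that its functor to $\cC_q$ is full
and faithful, and passes to the idempotent completion. In \cite{EO} the
presentation is taken from Turaev's book \cite[Chapter XII]{T}. In \cite{O2}
full faithfulness is quoted as quantum Schur--Weyl duality, and the unitary
version of the theorem \cite{DY} rests on the same presentation. An elementary
treatment of the diagram category, by planar isotopy and a count with Catalan
numbers, is given in \cite{Y}. For module categories with one simple object
there is also Bichon's proof \cite{Bi}, which uses Hopf--Galois objects.

In this paper we prove the theorem without any presentation of $\cC_q$. Suppose
that $V$ alone acts on a category $\cM$, by a functor $W$. Consider the category
$\hM$ of functors $\cC_q\to\cM$ which intertwine $V\otimes -$ with $W$. All of
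$\cC_q$ acts on $\hM$, because right multiplications commute with left ones. On
the other hand, an object of $\hM$ is a solution of the recursion
$$WM_n=M_{n-1}\oplus M_{n+1},\qquad M_{-1}=0,$$
compatible with the selfduality. We show that each initial term $M_0$ gives
exactly one such solution. Hence $\hM\simeq\cM$, and the theorem follows.

Thus we need no diagrams, no description of the morphisms between tensor powers
of $V$, and no dimension count. Associativity of the action holds by
construction. The only facts about $\cC_q$ which we quote are its semisimplicity
and the Clebsch--Gordan rule, and these are taken as known in \cite{EO} as well.
Section 2 contains the whole proof. In Section 3 we apply the same argument at
roots of unity and recover the quantum McKay correspondence of \cite{Oc},
\cite{KO}, \cite{EO}.

{\bf Acknowledgments.}
Several ingredients are borrowed. The final translation into bilinear forms and
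the analysis of trees in Section 3 follow \cite{EO}. The step which splits $M_n$
off $WM_{n+1}$ is a version of Wenzl's recursion \cite{W}, close to its
derivation by Frobenius reciprocity in \cite{Y}. Similar sequences in monoidal
categories, and their uniqueness, are studied in \cite[\S 4]{BHPW} under the
name of Chebyshev systems. That diagram categories are free among categories
with a selfadjoint functor is shown in \cite{DP}, see also \cite{KL}. The
definition of $\hM$ imitates the standard identification of a module category
with the category of module functors into it from the regular one. What we have
not found in the literature is a direct proof of freeness for $\cC_q$ itself,
and its use in place of the presentation.

\section{Main equation}

\subsection{Quantum $SL(2)$}
All categories and functors are $\BC$-linear. In a semisimple category each
object is a finite sum of simple objects, whose endomorphisms are scalars.
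Module categories are abelian and the action is on the left; see \cite{O1} for
the definitions. In this section $q$ is as in the Introduction. Put
$\delta=-q-q^{-1}$.

The Hopf algebra $SL_q(2)$ has generators $a,b,c,d$, relations
\begin{gather*}
ba=qab,\quad ca=qac,\quad db=qbd,\quad dc=qcd,\quad bc=cb,\\
ad-q^{-1}bc=da-qbc=1,
\end{gather*}
and the matrix comultiplication. Its finite dimensional comodules form the
category $\cC_q$, whose associativity and unit constraints we suppress. The
comodule $V$ has a basis $x,y$ with coaction $x\mapsto a\otimes x+b\otimes y$,
$y\mapsto c\otimes x+d\otimes y$. The relations show that
\begin{align*}
\alpha&:\be\to V\otimes V, & &1\mapsto x\otimes y-q^{-1}y\otimes x,\\
\beta&:V\otimes V\to\be, & &x\otimes y\mapsto -q,\quad y\otimes x\mapsto 1,
\quad x\otimes x\mapsto 0,\quad y\otimes y\mapsto 0
\end{align*}
are comodule maps. Evaluating on bases, we find
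\begin{equation}\label{zig}
(\id_V\otimes\beta)(\alpha\otimes\id_V)=\id_V=
(\beta\otimes\id_V)(\id_V\otimes\alpha),\qquad \beta\alpha=\delta\,\id_\be .
\end{equation}

For integers $k,n\ge 0$ write $k\sim n$ if $|k-n|=1$. We use the following
standard fact (see \cite[Chapter VII]{K}, \cite[Chapters 3 and 4]{KS}, and
\cite{Wo} for $q=-1$). {\em The category $\cC_q$ is semisimple, its pairwise
nonisomorphic simple objects are $L_0=\be$, $L_1=V$, $L_2,\dots$, and}
\begin{equation}\label{cg}
V\otimes L_n\cong\bigoplus_{k\sim n}L_k .
\end{equation}

\subsection{Selfadjoint functors}
We first say what it means for $V$ alone to act.

\begin{definition}
(i) A {\em $\delta$-category} is an abelian category $\cM$ with a functor
$W:\cM\to\cM$ and natural transformations $\alpha:\Id\to W^2$,
$\beta:W^2\to\Id$ such that for all $M\in\cM$
\begin{equation}\label{cat}
W\beta_M\circ\alpha_{WM}=\id_{WM}=\beta_{WM}\circ W\alpha_M,\qquad
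\beta_M\circ\alpha_M=\delta\,\id_M .
\end{equation}

(ii) A {\em $\delta$-functor} between $\delta$-categories is a functor $G$ with
a natural isomorphism $\theta_M:GWM\to WGM$ such that
\begin{equation}\label{fun}
W\theta_M\circ\theta_{WM}\circ G\alpha_M=\alpha_{GM}.
\end{equation}
It is a {\em $\delta$-equivalence} if $G$ is an equivalence. A morphism
$(G,\theta)\to(G',\theta')$ is a natural transformation $f:G\to G'$ with
$\theta'_M\circ f_{WM}=Wf_M\circ\theta_M$.
\end{definition}

By \eqref{zig}, any module category over $\cC_q$, in particular $\cC_q$ itself,
is a $\delta$-category with $W=V\otimes-$. Module functors are
$\delta$-functors, and so are compositions of $\delta$-functors.

For morphisms $s:K\to WM$ and $p:WM\to K$ in a $\delta$-category put
$$s^\flat=\beta_M\circ Ws:WK\to M,\qquad p^\sharp=Wp\circ\alpha_M:M\to WK.$$
The first two equalities in \eqref{cat} say that $W$ is adjoint to itself, so
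$\flat$ and $\sharp$ are mutually inverse. Note that
$s^\flat p^\sharp=\beta_M\circ W(sp)\circ\alpha_M$. Hence, for any finite direct
sum decomposition of $WM$ with inclusions $s_k$ and projections $p_k$, the last
equality in \eqref{cat} gives
\begin{equation}\label{loop}
\sum_k s_k^\flat\, p_k^\sharp=\delta\,\id_M .
\end{equation}

\subsection{The recursion: the generic case}
For a $\delta$-category $\cM$ let $\hM$ denote the category of $\delta$-functors
$\cC_q\to\cM$.

\begin{theorem}\label{free}
The functor $\ev:\hM\to\cM$, $G\mapsto G(\be)$, is an equivalence.
\end{theorem}

\begin{proof}
Fix decompositions \eqref{cg}, with inclusions
$\sigma_{nk}:L_k\to V\otimes L_n$ and projections $\pi_{nk}$. The morphism
$\pi_{nk}^\sharp:L_n\to V\otimes L_k$ is nonzero, so by Schur's lemma
$$\pi_{nk}^\sharp=\lambda_{nk}\sigma_{kn}$$
for some scalar $\lambda_{nk}\ne 0$. We will not need its value.

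A {\em chain} in $\cM$ is a sequence of objects $M_0,M_1,\dots$ with
decompositions $WM_n=\bigoplus_{k\sim n}M_k$, whose inclusions $s_{nk}$ and
projections $p_{nk}$ satisfy the same relations:
\begin{equation}\label{chain}
p_{nk}^\sharp=\lambda_{nk}s_{kn},\qquad\text{or equivalently}\qquad
p_{nk}=\lambda_{nk}s_{kn}^\flat .
\end{equation}
A morphism of chains is a sequence $f_n:M_n\to M'_n$ such that
$Wf_n=\bigoplus_{k\sim n}f_k$ for all $n$.

1) {\em The category $\hM$ is equivalent to the category of chains.}
As $\cC_q$ is semisimple, a functor $G:\cC_q\to\cM$ is given by an arbitrary
sequence of objects $M_n=G(L_n)$, and a natural transformation between such
functors by arbitrary components at the $L_n$. So an isomorphism $\theta$ is the
same as a collection of decompositions $WM_n=\bigoplus_{k\sim n}M_k$, where
$$s_{nk}=\theta_{L_n}\circ G\sigma_{nk},\qquad
p_{nk}=G\pi_{nk}\circ\theta_{L_n}^{-1}.$$
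It suffices to impose \eqref{fun} at the objects $L_n$. There it is an equality
of two morphisms from $M_n$ to $W^2M_n=\bigoplus_{k\sim n}WM_k$. Compose both
with the projection $Wp_{nk}$. The right side gives $p_{nk}^\sharp$. By
naturality of $\theta$, the left side gives
$$WG\pi_{nk}\circ\theta_{V\otimes L_n}\circ G\alpha_{L_n}
=\theta_{L_k}\circ G(\pi_{nk}^\sharp)=\lambda_{nk}s_{kn}.$$
Thus \eqref{fun} is equivalent to \eqref{chain}. The condition on a morphism $f$
of $\delta$-functors, taken at $L_n$, reads
$Wf_{L_n}=\bigoplus_{k\sim n}f_{L_k}$. This proves 1), and $\ev$ becomes the
functor which sends a chain to $M_0$.

2) {\em Every object $M_0$ begins a chain.}
Put $M_1=WM_0$ and $s_{01}=p_{01}=\id$. Suppose that $M_0,\dots,M_{n+1}$ and the
decompositions of $WM_0,\dots,WM_n$ have been constructed, and that
\eqref{chain} holds whenever both indices are at most $n$. Define
$$s_{n+1,n}=\lambda_{n,n+1}^{-1}\,p_{n,n+1}^\sharp,\qquad
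p_{n+1,n}=\lambda_{n+1,n}\,s_{n,n+1}^\flat,$$
so that \eqref{chain} holds for indices at most $n+1$. Now apply \eqref{loop} to
the decomposition of $WM_n$, and also to that of $V\otimes L_n$. We get
\begin{equation}\label{compare}
\sum_{k\sim n}\frac{\lambda_{nk}}{\lambda_{kn}}\,p_{kn}s_{kn}
=\delta\,\id_{M_n},\qquad\qquad
\sum_{k\sim n}\frac{\lambda_{nk}}{\lambda_{kn}}=\delta .
\end{equation}
For $k=n-1$ (if $n>0$) we already know that $p_{kn}s_{kn}=\id$. Comparing the
two sums, we conclude that $p_{n+1,n}s_{n+1,n}=\id$ as well. Hence
$WM_{n+1}=M_n\oplus M_{n+2}$ with $M_{n+2}=\Ker p_{n+1,n}$, and the induction
continues.

3) {\em Given two chains, every $f_0:M_0\to M'_0$ extends uniquely to a morphism
of chains.}
The condition on $Wf_0$ determines $f_1$. Suppose that $f_0,\dots,f_{n+1}$ have
been found and that the conditions on $Wf_0,\dots,Wf_n$ hold. In particular
$$f_{n+1}\circ p_{n,n+1}=p'_{n,n+1}\circ Wf_n,\qquad
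Wf_n\circ s_{n,n+1}=s'_{n,n+1}\circ f_{n+1}.$$
Apply $\sharp$ to the first equality and $\flat$ to the second. By naturality of
$\alpha,\beta$ and by \eqref{chain}, we obtain
$$Wf_{n+1}\circ s_{n+1,n}=s'_{n+1,n}\circ f_n,\qquad
f_n\circ p_{n+1,n}=p'_{n+1,n}\circ Wf_{n+1}.$$
This says that $Wf_{n+1}:M_n\oplus M_{n+2}\to M'_n\oplus M'_{n+2}$ is block
diagonal with first block $f_n$. Its second block is the one possible choice of
$f_{n+2}$.

By 2) and 3), $\ev$ is essentially surjective and fully faithful.
\end{proof}

\begin{corollary}\label{extend}
{\em (i)} For any $\delta$-category $\cM$, the category $\hM$ is a module
category over $\cC_q$ and $\ev:\hM\to\cM$ is a $\delta$-equivalence.

{\em (ii)} Two module categories over $\cC_q$ are equivalent if and only if
there is a $\delta$-equivalence between them.
\end{corollary}

\begin{proof}
(i) For $X\in\cC_q$ and $(G,\theta^G)\in\hM$ put
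$$(X\otimes G)(Y)=G(Y\otimes X),\qquad
\theta^{X\otimes G}_Y=\theta^G_{Y\otimes X}.$$
Condition \eqref{fun} for $X\otimes G$ at $Y$ is the same condition for $G$ at
$Y\otimes X$, so $X\otimes G\in\hM$. The construction is functorial in $X$ and
$G$, and we have $X\otimes(X'\otimes G)=(X\otimes X')\otimes G$ and
$\be\otimes G=G$. Thus $\cC_q$ acts on $\hM$. The isomorphisms
$$\theta^G_\be:\ev(V\otimes G)=G(V)\to WG(\be)=W\ev(G)$$
are natural in $G$. They make $\ev$ a $\delta$-functor, since \eqref{fun} for
$\ev$ at $G$ reads
$W\theta^G_\be\circ\theta^G_V\circ G\alpha=\alpha_{G(\be)}$, which is
\eqref{fun} for $G$ at $\be$. Now (i) follows from Theorem \ref{free}.

(ii) A module equivalence is a $\delta$-equivalence. For the converse, let $\cM$
be a module category. Each $M\in\cM$ gives a module functor
$G_M:Y\mapsto Y\otimes M$, hence an object of $\hM$. By the axioms of a module
category, the constraints $(Y\otimes X)\otimes M\cong Y\otimes(X\otimes M)$ are
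isomorphisms $X\otimes G_M\cong G_{X\otimes M}$ in $\hM$, and they make
$M\mapsto G_M$ a module functor. Since $\ev(G_M)\cong M$ naturally, this functor
is an equivalence by Theorem \ref{free}.

Now a $\delta$-equivalence $\cM\to\cM'$ induces, by composition, a module
functor $\hM\to\hM'$. It commutes with $\ev$, so it is an equivalence too. Hence
$\cM\simeq\hM\simeq\hM'\simeq\cM'$ as module categories.
\end{proof}

\subsection{Main equation}
It remains to write \eqref{cat} in coordinates. A {\em system of forms} consists
of a finite set $I$, finite dimensional vector spaces $V_{ij}$ for $i,j\in I$,
and nondegenerate bilinear forms $E_{ij}:V_{ij}\otimes V_{ji}\to\BC$. An
isomorphism of systems is a bijection of the index sets together with linear
isomorphisms of the corresponding spaces which preserve the forms. We choose
bases and regard the forms as matrices.

\begin{theorem}[{\cite[Theorem 2.5]{EO}}]\label{main}
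Let $q$ be $\pm1$ or not a root of unity. Equivalence classes of semisimple
module categories over $\cC_q$ with finitely many simple objects correspond
bijectively to isomorphism classes of systems of forms such that
\begin{equation}\label{maineq}
\sum_{j\in I}\Tr\bigl(E_{ij}(E_{ji}^t)^{-1}\bigr)=-q-q^{-1}
\qquad\text{for all } i\in I.
\end{equation}
\end{theorem}

\begin{proof}
By Corollary \ref{extend} we have to classify, up to $\delta$-equivalence, the
semisimple $\delta$-categories with finitely many simple objects $S_i$,
$i\in I$. The functor $W$ is given by finite dimensional spaces $V_{ij}$, with
$$WS_j=\bigoplus_i V_{ij}\otimes S_i,\qquad
W^2S_k=\bigoplus_{i,j}V_{ij}\otimes V_{jk}\otimes S_i .$$
So $\beta$ is a collection of forms $E_{ij}:V_{ij}\otimes V_{ji}\to\BC$, and
$\alpha$ is a collection of tensors $R_{ij}\in V_{ij}\otimes V_{ji}$. In
matrices, the first two equalities in \eqref{cat} are $R_{ij}E_{ji}=1$ and
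$E_{ij}R_{ji}=1$ for all $i,j$. They say that the forms are nondegenerate and
that $R_{ij}=E_{ji}^{-1}$. The composition $\beta\alpha$ acts on $S_i$ by the
scalar $\sum_j\Tr(E_{ij}R_{ij}^t)$, so the last equality in \eqref{cat} is
\eqref{maineq}.

An equivalence $G$ between two such categories is, up to isomorphism, a
bijection of the index sets; use it to identify them. Then $\theta$ is a
collection of linear isomorphisms $\theta_{ij}:V_{ij}\to V'_{ij}$, and
\eqref{fun} says that $\theta_{ij}\otimes\theta_{ji}$ takes $R_{ij}$ to
$R'_{ij}$. Equivalently, the $\theta_{ij}$ preserve the forms. Thus a
$\delta$-equivalence exists exactly when the two systems are isomorphic.
\end{proof}

\begin{remark}
The second identity in \eqref{compare} is the main equation for the action of
$\cC_q$ on itself. So the induction works by comparing the given solution of the
main equation with this standard one.
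\end{remark}

\section{The roots of unity case}

\subsection{The recursion}
Now let $q$ be a root of unity of order $N$ with $q^4\ne1$, and let $h\ge3$ be
the order of $q^2$. In this section $\cC_q$ denotes the quotient of the category
of tilting $SL_q(2)$-comodules by the negligible morphisms. The object $V$ and
the maps $\alpha,\beta$ descend to it. It is known (see \cite{A}, \cite{AP},
\cite[\S 3.3]{BK}) that $\cC_q$ is semisimple with simple objects $L_0=\be$,
$L_1=V,\dots,L_{h-2}$, and that \eqref{cg} holds with $k$ and $n$ restricted to
$\{0,\dots,h-2\}$.

Define polynomials by $P_0=0$, $P_1=1$, $P_{n+1}(t)=tP_n(t)-P_{n-1}(t)$. Then
$P_n(z+z^{-1})=(z^n-z^{-n})/(z-z^{-1})$, so the roots of $P_n$ are the numbers
$2\cos(\pi k/n)$ with $0<k<n$. To a system of forms we attach the symmetric
matrix $A=(\dim V_{ij})$.

\begin{theorem}\label{root}
For this category $\cC_q$, the classification of Theorem \ref{main} holds with
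the additional condition $P_h(A)=0$.
\end{theorem}

\begin{proof}
The matrix $A$ gives the action of $W$ on the Grothendieck group. By \eqref{cg}
we have $P_h([V])=0$, so $P_h(A)=0$ for every module category.

Let $\cM$ be a semisimple $\delta$-category with finitely many simple objects
and with $P_h(A)=0$. We claim that Theorem \ref{free} holds for $\cM$. Chains
now end at $M_{h-2}$, and step 1) of the proof is unchanged. Step 2), performed
for $n\le h-3$, produces objects $M_0,\dots,M_{h-1}$ with classes
$[M_n]=P_{n+1}(A)[M_0]$. Hence $M_{h-1}=0$, and $M_0,\dots,M_{h-2}$ is a chain.
Step 3) is also performed for $n\le h-3$; at the last stage there is no second
block. This proves the claim. The proofs of Corollary \ref{extend} and Theorem
\ref{main} now apply to such $\cM$ word for word.
\end{proof}

\subsection{Solutions of the main equation}
We view $A$ as the adjacency matrix of a graph, a loop contributing $1$ to the
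diagonal. We use the following classical result (see \cite{DZ}, \cite{EK}). The
connected graphs with largest eigenvalue less than $2$ are the ADE Dynkin
diagrams and the graphs $T_n$, where $T_n$ is $A_n$ with a loop at one end. If
$h'$ is the Coxeter number of such a graph ($h'=2n+1$ for $T_n$), then its
largest eigenvalue is $2\cos(\pi/h')$ and $P_{h'}(A)=0$.

\begin{corollary}[{\cite{Oc}, \cite{KO}, \cite[Theorem 3.12]{EO}}]
The indecomposable semisimple module categories over $\cC_q$ with finitely many
simple objects correspond bijectively to the ADE diagrams with Coxeter number
$h$ if $N$ is even, and to the ADET diagrams with Coxeter number $h$ if $N$ is
odd.
\end{corollary}

\begin{proof}
Since $V$ generates $\cC_q$, a module category is indecomposable exactly when
its graph is connected. The condition $P_h(A)=0$ then forces the graph to be of
type ADET, with $h'$ dividing $h$.

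For such a graph the nonzero spaces $V_{ij}$ are lines. Up to rescaling of
bases, the forms are described by the numbers $y_{ij}=E_{ij}/E_{ji}$, which are
subject only to $y_{ij}y_{ji}=1$ and, at a loop, $y_{ii}=1$. The main equation
becomes $\sum_jy_{ij}=\delta$. Apart from a possible loop the graph is a tree.
So there is at most one solution, found by removing leaves one at a time.
Moreover, we can write $y_{ij}=r_j/r_i$ with all $r_i\ne0$. Thus a solution
exists if and only if $A$ has an eigenvector $r$ with eigenvalue $\delta$ and no
zero entries. In that case $P_{h'}(\delta)=0$, so $q^{2h'}=1$, and therefore
$h'=h$.

Conversely, let $h'=h$, so that $P_h(A)=0$. If $N$ is odd or divisible by $4$,
then $-q$ has order $2h$. Hence $\delta$ is Galois conjugate to $2\cos(\pi/h)$,
and a conjugate of the Frobenius--Perron eigenvector serves as $r$. Note that
for $N$ divisible by $4$ the number $h$ is even, so type T does not arise.

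In the remaining case $N=2h$ with $h$ odd, and the same argument gives an
eigenvector without zero entries for $-\delta$. An ADE diagram is bipartite, so
changing signs on one part gives $r$. The eigenvalues of $T_n$ are
$2\cos(\pi k/h)$ for odd $k$ with $0<k<h$, the eigenvectors being
$(\sin(\pi kj/h))_{j=1}^n$. Since $(-q)^h=1$, the number $\delta$ is not among
them, and $T_n$ is excluded.
\end{proof}

\end{document}
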